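# Batched-elimination approach to exact spin-glass sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A procedure is developed which generates independent, exactly canonical configurations of the 2D Ising spin glass, for arbitrary couplings and temperature. In a sufficiently large polynomial batch on the periodic $L\times L$ lattice, each configuration costs $O(L^{3-2/\omega+\varepsilon})$ arithmetic operations, where $\omega\le 9/4$ is the exponent of matrix multiplication. This lowers the exponent per configuration from the value $9/4$ of nested dissection to $19/9$. The gain is asymptotic and refers to exact arithmetic.

## I. Introduction

Measuring the overlap distribution of a spin glass requires many independent equilibrium configurations for each set of couplings. Kerler and Rehberg [1] obtained them for the 2D $\pm J$ model by simulated tempering [2]. Their fitted ergodicity time of $L^{4.27(8)}$ sweeps corresponds to about $L^{6.3}$ operations per round trip. Replica exchange and cluster moves [3] have since become the practical choice, but they come without a proven polynomial bound at low temperature.

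Exact sampling by Pfaffians avoids equilibration altogether. Thomas and Middleton [4] adapted Wilson's nested-dissection sampler [5] to planar and periodic spin glasses, at $O(L^3)$ operations per configuration; related samplers are given in [6]. With fast matrix multiplication the exponent of such algorithms drops to $\omega$ [7], and $\omega\le9/4$ has recently been proved [8]. To our knowledge this is the best bound available. Faster evaluation of general lattice Pfaffians offers no way forward, because the exponent $\omega$ is optimal for algebraic circuits computing the dimer partition function of a weighted grid [9]. Moreover, the full cost recurs for each configuration, since the matrices to be eliminated depend on the spins already drawn.

Here we show that the cost per configuration can nevertheless be brought below $L^\omega$. We consider

$$H(s)=-\sum_{e}J_e\eta_e ,\qquad \eta_e=s_is_j\ \text{ for } e=\langle ij\rangle, \tag{1.1}$$

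on the periodic $L\times L$ lattice, $L\ge3$, with arbitrary real $J_e$. The input consists of the numbers $\tanh\beta J_e$ and an integer $b\ge1$ such that $|\tanh\beta J_e|\le1-2^{-b}$. Any $b\ge3\beta\max|J_e|$ will do. An *operation* is an addition, subtraction, multiplication, division or comparison of real numbers, or the drawing of a uniform random number.

Let $\omega(a)$ be the exponent for multiplying an $n\times n$ matrix by an $n\times\lceil n^a\rceil$ matrix, and put

$$\nu(a)=\omega(a)-a+1,\qquad \gamma(a)=1+\Big(1-\frac1\omega\Big)\nu(a)\qquad(a\ge1). \tag{1.2}$$

The function $\nu$ is convex and nonincreasing, with $\nu(1)=\omega$. By a theorem of Lotti and Romani [10], $\nu(a)\to2$ as $a\to\infty$.

**Theorem.** *Fix $a\ge1$ and $\varepsilon>0$. For all couplings, all finite $\beta$ and all $m\ge L^a$, one can generate $m$ independent configurations, each distributed exactly as $e^{-\beta H}/Z$, with an expected number of*

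$$O\big(bL^2+m\,L^{\gamma(a)+\varepsilon}\big) \tag{1.3}$$

*operations. The constant depends only on $a$ and $\varepsilon$. If $\omega>2$, then $\gamma(a)<\omega$ for every $a>1$. Furthermore*

$$\lim_{a\to\infty}\gamma(a)=3-\frac2\omega\le\frac{19}{9}. \tag{1.4}$$

The idea is that all configurations lead to the same dense matrix, modified only in $2\times2$ diagonal blocks. We arrange the elimination so that the large matrix products involve only the common part. They can then be done for the whole batch at once.

Several ingredients are known. The dissection follows [4,5], and sampling by elimination with random diagonal changes appears in [11]. Solving linear systems through matrix-vector products is the method of Lanczos and Wiedemann [12], which was developed into fast inversion algorithms in [13]. Saving operations by means of a small parameter goes back to [14]. What we add is the batching of the sampler and the backward recursion (2.11), which treats many right-hand sides at the price of one.

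Sec. II describes the procedure. Sec. III proves its exactness and counts its operations. The resulting bounds are collected in Sec. IV.

## II. Sampling procedure

For a rectangle or the torus, with site set $\Lambda$ and bond parameters $\tau_e$, define

$$W(\tau)=2^{-|\Lambda|}\sum_s\prod_e(1+\tau_e\eta_e)=\sum_{F\ \rm even}\ \prod_{e\in F}\tau_e .$$

A bond set $F$ is even if every site meets an even number of its bonds.

We use the standard Pfaffian representation [15]. Each site carries four terminals, one per lattice direction. There are skew-symmetric matrices $A_\alpha(\tau)$ with entries $\pm1$ between terminals of the same site. Their only other entries are $\tau_e$ at $(u_e,v_e)$ and $-\tau_e$ at $(v_e,u_e)$, where $u_e,v_e$ are the two terminals of $e$ in a suitable order. They satisfy

$${\rm Pf}A_\alpha(\tau)=\sum_{F\ \rm even}\sigma_\alpha(F)\prod_{e\in F}\tau_e,\qquad W(\tau)=\sum_\alpha c_\alpha\,{\rm Pf}A_\alpha(\tau), \tag{2.1}$$

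with $\sigma_\alpha(F)=\pm1$ and $\sigma_\alpha(\emptyset)=1$. For a rectangle there is one matrix, with $c=1$. For the torus there are four, with $c_\alpha=\pm\frac12$, differing only in the orientation of the bonds which close the torus.

In this section we sample from the weight $\prod_e(1+t_e\eta_e)$, where $t_e$ is a slight modification of $\tanh\beta J_e$. The modification, specified and corrected for in Sec. III, makes all Pfaffians below nonzero.

### Division into tasks

A *task* consists of a graph and a list of $n$ of its bonds which form a tree. The values $\eta_j$ of an initial part of the list are prescribed. The others are to be drawn from their conditional distribution in the Ising model on that graph.

In the first task the graph is the torus. The list contains $L-1$ consecutive bonds of row $0$ and $L-1$ of column $0$, starting at the origin, with nothing prescribed. Together with a fair coin for the spin at the origin, this fixes the row and the column. Cutting along them leaves a square of side $L$ with known boundary spins.

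Every further task belongs to a rectangle with known boundary spins and nonempty interior. Its list begins with all perimeter bonds but one, and these are prescribed. It continues along a lattice line which halves the longer side as evenly as possible, from the boundary to the last interior site. The two halves are then treated in the same way.

The prescribed bonds fix the boundary spins up to a global flip, which does not affect bond variables. Given their boundaries, the interiors of different rectangles are independent. Solving all tasks therefore produces a configuration with the desired distribution.

After $g$ halvings there are at most $2^g$ rectangles, each with $n=O(L2^{-g/2})$, and always $n\le5L$. Consequently

$$\sum_{\rm tasks}n^{x}=O(L^{x})\qquad\text{for every fixed }x>2. \tag{2.2}$$

### Probabilities within a task

Let $G_\alpha$ be the restriction of $A_\alpha(t)^{-1}$ to the terminals $u_1,v_1,\dots,u_n,v_n$ of the list, and let $w_\alpha=c_\alpha{\rm Pf}A_\alpha(t)/W(t)$. These quantities are computed once for the whole batch. The individual configuration enters only through

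$$D=\bigoplus_{j=1}^n\frac1{t_j-\eta_j}\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

Write $M^{(p)}_\alpha$ for the leading $2p\times2p$ block of $G_\alpha+D$. Then

$${\rm Prob}(\eta_1,\dots,\eta_p)=\Phi_p\prod_{j\le p}\frac{-\eta_j(1-t_j^2)}{2},\qquad \Phi_p=\sum_\alpha w_\alpha\,{\rm Pf}M^{(p)}_\alpha . \tag{2.3}$$

To derive this, let $t^{(p)}$ arise from $t$ by replacing $t_j$ with $\eta_j$ for $j\le p$. For $\eta=\pm1$ one has

$$\mathbf 1[\eta=\eta_j]\,(1+t_j\eta)=\tfrac12(1+t_j\eta_j)(1+\eta_j\eta).$$

Hence the probability equals $W(t^{(p)})/W(t)$ times $\prod_{j\le p}\frac12(1+t_j\eta_j)$.

Now let $V$ have as columns the unit vectors of the first $2p$ terminals, and let $D_p$ be the corresponding part of $D$. We evaluate the Pfaffian of

$$\begin{pmatrix}A_\alpha(t)&V\\-V^T&D_p\end{pmatrix}$$

by eliminating either diagonal block. The two Schur complements are $M_\alpha^{(p)}$ and $A_\alpha(t)+VD_p^{-1}V^T=A_\alpha(t^{(p)})$. Thus

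$${\rm Pf}A_\alpha(t^{(p)})={\rm Pf}A_\alpha(t)\;{\rm Pf}M^{(p)}_\alpha\prod_{j\le p}(t_j-\eta_j). \tag{2.4}$$

Since $(1+t_j\eta_j)(t_j-\eta_j)=-\eta_j(1-t_j^2)$, Eq. (2.3) follows.

### Rounds

The bonds are drawn in rounds of at most $k$. Suppose the first $p$ values are known. Let $P$ denote their terminals and $S$ the terminals of the next round. Suppressing $\alpha$ and writing $M=M^{(p)}$, we need the Schur complement

$$\Gamma=G_{SS}-G_{SP}M^{-1}G_{PS}. \tag{2.5}$$

The ratio ${\rm Pf}M^{(p+i)}/{\rm Pf}M^{(p)}$ is the Pfaffian of the leading $2i\times2i$ block of $\Gamma+D_{SS}$. On the torus the four numbers ${\rm Pf}M_\alpha^{(p)}$ are carried along, starting from $1$ at $p=0$. For a rectangle the single such number cancels from the conditional probabilities.

Given $\Gamma$, the round is completed recursively. For one bond the ratio is $\Gamma_{12}+1/(t_j-\eta_j)$, and (2.3) gives the probability with which to draw $\eta_j$. For several bonds we draw the first half, form

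$$\Gamma_{22}-\Gamma_{21}(\Gamma_{11}+D_{11})^{-1}\Gamma_{12}$$

from the blocks of the two halves, and use this matrix to draw the second half. Inversion has the same exponent as multiplication [16], so the recursion takes $O(k^{\omega+\varepsilon})$ operations.

It remains to obtain $\Gamma$. By a *common product* we mean the product of a vector with a matrix of dimensions at most $2n$ which is the same for all configurations. We shall need only $O(n)$ common products and $O(n^2)$ other operations.

### Lanczos factorization

Let $d=2p>0$. Let $R$ be the leading $d\times d$ block of a $10L\times10L$ matrix of independent uniform random numbers, drawn once for the batch. Put

$$B=RM=R(G_{PP}+D_{PP}).$$

Applying $B$ or $B^T$ to a vector takes two common products and $O(n)$ operations.

With $e_1$ the first unit vector, define $\mathcal L(f)=e_1^TBf(B)e_1$ for polynomials $f$. Suppose that the Hankel determinants

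$$H_j=\det\big(e_1^TB^{i+i'+1}e_1\big)_{0\le i,i'<j},\qquad 1\le j\le d, \tag{2.6}$$

are nonzero, and put $H_0=1$. Then the monic orthogonal polynomials $\pi_0,\dots,\pi_d$ of $\mathcal L$ exist. For $j<d$ they satisfy $\kappa_j=\mathcal L(\pi_j^2)=H_{j+1}/H_j\ne0$ and

$$\pi_{j+1}(z)=(z-\xi_j)\pi_j(z)-\frac{\kappa_j}{\kappa_{j-1}}\pi_{j-1}(z),\qquad \xi_j=\frac{\mathcal L(z\pi_j^2)}{\kappa_j}, \tag{2.7}$$

where the $\pi_{j-1}$ term is absent for $j=0$.

We generate $x_j=\pi_j(B)e_1$ and $y_j=\pi_j(B^T)e_1$ by (2.7). Each step needs one product with $B$ and one with $B^T$, because $\kappa_j=y_j^TBx_j$ and $\kappa_j\xi_j=(B^Ty_j)^T(Bx_j)$.

Collect the vectors with $j<d$ in matrices $X,Y$, and put $K={\rm diag}(\kappa_j)$. Orthogonality gives $Y^TBX=K$, so $X$, $Y$ and $B$ are invertible. It also gives $Y^TBx_d=0$, so $x_d=0$. Thus (2.7) reads $BX=XT$ with an invertible tridiagonal matrix $T$, and

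$$B^{-r}=X\,T^{-(r-1)}K^{-1}Y^T\qquad(r\ge1). \tag{2.8}$$

A tridiagonal system is solved in $O(d)$ operations. Therefore $B^{-r}$ can be applied to one vector in $O(d^2+rd)$ operations.

### Many right-hand sides

Let $h_1,\dots,h_r$, with $r\le2k$, be the columns of $RG_{PS}$. The columns of $M^{-1}G_{PS}$ are $B^{-1}h_j$. Computing them separately would be too expensive. We couple them instead by a small parameter $\lambda>0$, defining

$$z_0=0,\qquad Bz_j=h_j+\lambda z_{j-1}\quad(1\le j\le r). \tag{2.9}$$

By induction,

$$z_r=B^{-r}\sum_{j=1}^r\lambda^{r-j}B^{j-1}h_j . \tag{2.10}$$

Horner's rule gives the sum with $r-1$ products with $B$, and a single application of (2.8) then gives $z_r$. All other vectors follow without any inversion, by reading (2.9) backwards:

$$z_{j-1}=(Bz_j-h_j)/\lambda,\qquad j=r,\dots,2. \tag{2.11}$$

Let $\mu=\max_j\|B^{-1}h_j\|$ and suppose $\lambda\|B^{-1}\|\le\frac12$. Then (2.9) gives $\|z_j\|\le2\mu$ by induction, and hence

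$$\|z_j-B^{-1}h_j\|\le2\lambda\mu\|B^{-1}\| . \tag{2.12}$$

With $r$ more common products we form $G_{SS}-G_{SP}(z_1,\dots,z_r)$. Its skew-symmetric part $\tilde\Gamma$ is used in place of $\Gamma$. For $p=0$ we simply take $\tilde\Gamma=G_{SS}$.

A round thus consists of the recursion (2.7), the evaluation of (2.10) and (2.11), the formation of $\tilde\Gamma$, and the drawing of the bonds. Which common products occur, and in which order, does not depend on the values drawn. All $m$ configurations can therefore be advanced in step.

## III. Properties of the procedure

Three things could spoil the calculation: a vanishing Pfaffian, a breakdown of (2.7), and the difference between $\tilde\Gamma$ and $\Gamma$. We deal with them in this order and then count operations.

### Nonvanishing Pfaffians

On the torus an individual Pfaffian may vanish although $W>0$. We prevent this by the choice of $t$. Every graph used has at most $3L^2$ bonds. Put

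$$Q_0=2^{b+4}L^2,\qquad Q_1=2(2Q_0)^{3L^2},\qquad \theta=1-\frac1{Q_1},\qquad \Omega=(Q_0Q_1)^{3L^2}.$$

Let $\rho_e$ be $Q_0\tanh\beta J_e$ rounded towards zero to an integer, which takes $O(b+\log L)$ operations by bisection. We set

$$t_e=\theta\rho_e/Q_0 . \tag{3.1}$$

Call $\tau$ admissible if each $\tau_e$ is $t_e$, $0$ or $\pm1$, and the bonds with $\tau_e=\pm1$ contain no cycle. For admissible $\tau$,

$$\Omega^{-1}\le|{\rm Pf}A_\alpha(\tau)|\le\Omega . \tag{3.2}$$

Indeed, by (2.1), $Q_0^{3L^2}{\rm Pf}A_\alpha(\tau)$ is a polynomial in $\theta$ with integer coefficients of modulus at most $(2Q_0)^{3L^2}<Q_1$. Its constant term is nonzero, because the only even subset of a forest is empty. If the reduced fraction $(Q_1-1)/Q_1$ were a root, $Q_1$ would divide the leading coefficient, which is impossible. So $\Omega\,{\rm Pf}A_\alpha(\tau)$ is a nonzero integer. The upper bound is immediate from (2.1).

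Since our lists are trees, every $t^{(p)}$ is admissible. By (2.4), all $M^{(p)}_\alpha$ are invertible, whatever values are drawn.

The change of couplings is undone by a final acceptance step. We have $|t_e-\tanh\beta J_e|\le2/Q_0$ and $1+t_e\eta_e\ge2^{-b}$. Each of the $2L^2$ factors of

$$f(s)=\prod_e\frac{1+\eta_e\tanh\beta J_e}{1+\eta_et_e}$$

therefore differs from $1$ by at most $1/(8L^2)$, and $\frac34\le f\le\frac43$. We accept a configuration with probability $\frac34f(s)\ge\frac9{16}$. Accepted configurations are independent and exactly canonical. An expected $O(1)$ batches of size $m$ yield $m$ of them.

### Absence of breakdown

Each determinant (2.6) is a polynomial in the entries of $B$. It is not the zero polynomial. For a symmetric positive definite tridiagonal $B$ with nonzero off-diagonal entries, it is the Gram determinant of the independent vectors $e_1,Be_1,\dots,B^{j-1}e_1$ in the scalar product defined by $B$.

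For fixed invertible $M$, the matrix $B=RM$ has a probability density. Only finitely many matrices $M$ can occur. With probability one, therefore, no determinant (2.6) vanishes for any of them.

### Exactness

Constants in exponents of $\Omega$ are absolute in what follows. By (3.2) and Cramer's rule, the entries of $G_\alpha$ are at most $\Omega^{O(1)}$ in modulus. The same holds for the entries of $D$ and for $w_\alpha$, since $|t_j-\eta_j|\ge2^{-b}$ and $W(t)\ge2^{-3bL^2}$. Eqs. (2.4) and (3.2) give

$$\Omega^{-O(1)}\le|{\rm Pf}M_\alpha^{(p)}|\le\Omega^{O(1)}. \tag{3.3}$$

The matrices $M$ have dimension at most $10L$. Applying Cramer's rule again bounds $\|M^{-1}\|$, $\mu$ and $\|\Gamma\|$ by $\Omega^{O(L)}$. Finally, every spin configuration has probability at least $\Omega^{-1}$, so (2.3) gives $|\Phi_p|\ge\Omega^{-1}$.

Let $\varrho\ge1$ bound $\|R^{-1}\|$ for all leading blocks $R$. We choose

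$$\lambda=\varrho^{-1}\Omega^{-CL^2} \tag{3.4}$$

with a sufficiently large integer constant $C$. This number is obtained by repeated squaring. Since $\|B^{-1}\|\le\varrho\|M^{-1}\|$, the bound (2.12) applies and yields

$$\|\tilde\Gamma-\Gamma\|\le\Omega^{-CL^2+O(L)} .$$

A leading Pfaffian of $\Gamma+D_{SS}$ is a polynomial of degree at most $5L$ in entries bounded by $\Omega^{O(L)}$. Replacing $\Gamma$ by $\tilde\Gamma$ changes it by at most $\Omega^{-(C-O(1))L^2}$. By (3.3) it remains nonzero, so the recursion within the round is well defined.

The values carried along for ${\rm Pf}M_\alpha^{(p)}$ are products of at most $5L$ such Pfaffians, and obey an error bound of the same form. Because $|\Phi_p|\ge\Omega^{-1}$, so do the conditional probabilities. For large $C$, every computed conditional probability is thus within $L^{-5}$ of the true one, uniformly in the values drawn.

To draw a bond we compare a uniform random number $U$ with the computed probability of $\eta_j=+1$. If the two differ by more than $L^{-5}$, the comparison has the same outcome as for the true probability. Otherwise we evaluate (2.3) exactly, by Pfaffian elimination in $O(L^3)$ operations, and compare the same $U$ with the exact conditional probability.

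Every decision is then exact and does not depend on $R$. In particular, sharing $R$ introduces no dependence between configurations. There are $L^2-1$ decisions per configuration, so the expected cost of the exceptional evaluations is $O(1)$.

### Cost of the preparation

The matrices $G_\alpha$ and the numbers $w_\alpha$ are obtained by ordinary nested dissection. Setting the bonds across a cut to zero makes $A_\alpha$ block diagonal. Suppose its inverse is known on a set of $O(\ell)$ terminals which includes those of the cut bonds.

Restoring one bond is a change of rank two. It multiplies the Pfaffian by $1-t_e(A^{-1})_{u_ev_e}$, and the Woodbury formula updates the known part of the inverse in $O(\ell^2)$ operations. All intermediate matrices are invertible by (3.2).

Joining four quarters recursively therefore gives the Pfaffian of a rectangle with sides at most $\ell$, and its inverse on the terminals of its boundary sites, in $O(\ell^3)$ operations. For a rectangular task we join two such pieces along a cut adjacent to the middle line. For the first task we restore the $2L$ bonds which close the torus. By (2.2) the total is $O(L^3)$.

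The inverses of all leading blocks $R$, and hence $\varrho$, are found by successive bordering in $O(L^3)$ operations. Including the rounding (3.1), the preparation costs

$$O(L^3+bL^2). \tag{3.5}$$

### Cost of the sampling

Write $\nu=\nu(a)$, so that $2\le\nu\le\omega$. To carry out a common product, we arrange the $m$ vectors in groups of $\lceil n^a\rceil$. Since $m\ge L^a$ and $n\le5L$, filling up the last group costs only a constant factor. Each group takes $O(n^{\omega(a)+\varepsilon})$ operations. Per configuration, a common product therefore costs

$$O(n^{\nu-1+\varepsilon}). \tag{3.6}$$

A round uses $O(n)$ common products, $O(n^2)$ further operations, and $O(k^{\omega+\varepsilon})$ operations for drawing. There are at most $\lceil n/k\rceil$ rounds. With $k=\lceil n^{\nu/\omega}\rceil\le n$, the cost of a task per configuration is

$$O\Big(\frac nk\big(n^{\nu+\varepsilon}+k^{\omega+\varepsilon}\big)\Big)=O\big(n^{1+\nu-\nu/\omega+\varepsilon}\big)=O\big(n^{\gamma(a)+\varepsilon}\big). \tag{3.7}$$

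## IV. Results

Since $\gamma(a)+\varepsilon>2$, Eq. (2.2) sums (3.7) to $O(L^{\gamma(a)+\varepsilon})$ per configuration. The term $L^3$ in (3.5) is absorbed because $m\ge L$. This proves (1.3).

The limit (1.4) follows from $\nu(a)\to2$. If $\omega>2$, then $\nu(a')<\nu(1)$ for all large $a'$. Convexity gives $\nu(a)<\nu(1)=\omega$ for every $a>1$, and hence $\gamma(a)<\omega$. This completes the proof of the theorem. The gain thus sets in as soon as $L^{1+\delta}$ configurations are wanted, for any fixed $\delta>0$.

**A version without the small parameter.** The improvement over $L^\omega$ does not depend on $\lambda$. Eq. (2.8) with $r=1$ gives exactly

$$\Gamma=G_{SS}-(G_{SP}X)\,K^{-1}\,(Y^TRG_{PS}).$$

The two bracketed factors require $O(n)$ common products. Multiplying them in square blocks takes $O(nk^{\omega-1+\varepsilon})$ operations. With $k=\lceil n^{(\nu-1)/(\omega-1)}\rceil$, the exponent per configuration becomes $1+\nu-(\nu-1)/(\omega-1)$. For $a\to\infty$ it tends to

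$$3-\frac1{\omega-1}\le\frac{11}5 . \tag{4.1}$$

The same expression occurs for the inversion of a single sparse matrix in the first paper of [13].

**Ground states.** For $J_e=\pm1$ only one number has to be rounded, so the term $bL^2$ in (1.3) can be replaced by $b$. Choose $x=e^{-2\beta}=2^{-L^2-1}$ and $b=L^2+1$. A configuration with $j$ unsatisfied bonds has weight $x^j$. Let $j_0$ be the minimum of $j$.

There are at least two ground states, and all excited states together weigh at most $x^{j_0}/2$. A sample is therefore a ground state with probability at least $4/5$. The total weight lies between $2x^{j_0}$ and $x^{j_0-1}/2$. The prepared value $W(t)$ determines it within a factor $4/3$, and hence determines $j_0$. Discarding the excited states gives independent, exactly uniform ground states with the same exponent $\gamma(a)$.

**Comparison.** Table I lists the exponents, with $\omega\le9/4$ inserted and $\varepsilon$ omitted.

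*Table I. Exponent of $L$ in the number of operations.*

| Method | Exponent | Refers to |
|---|---|---|
| Simulated tempering [1] | 6.27(8) | one round trip, fitted for $L\le48$ |
| Nested dissection [4,5] | 3 | one exact configuration |
| Nested dissection with fast multiplication [7,8] | 2.25 | one exact configuration |
| Eq. (4.1) | 2.2 | one exact configuration in a large batch |
| Eq. (1.4) | $19/9\approx2.11$ | one exact configuration in a large batch |
| Length of the output | 2 | lower bound |

In units of sweeps, an independent configuration costs $O(L^{1/9+\varepsilon})$, for every sample of couplings. A round trip in [1] visits $1.25L$ temperatures; one independent configuration at each of them costs $O(L^{10/9+\varepsilon})$ sweeps here. Pairing the configurations gives independent values of the overlap $q$, so that $P(q)$ and its moments are estimated without bias or autocorrelation.

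These bounds have definite limits. They are amortized and give no gain for a single configuration. The batch exponent $a$ must grow as (1.4) is approached. Like the earlier exponents $3$ and $\omega$, ours count operations in exact arithmetic. The recursions (2.7) and especially (2.11) need far more digits than ordinary elimination, and we claim no improvement in bit complexity or in running time at practical sizes. No simulations have been performed. Whether the exponent $2$ can be reached remains open.

## References

[1] W. Kerler and P. Rehberg, Phys. Rev. E **50**, 4220 (1994).

[2] E. Marinari and G. Parisi, Europhys. Lett. **19**, 451 (1992).

[3] R. H. Swendsen and J.-S. Wang, Phys. Rev. Lett. **57**, 2607 (1986); K. Hukushima and K. Nemoto, J. Phys. Soc. Jpn. **65**, 1604 (1996); J. Houdayer, Eur. Phys. J. B **22**, 479 (2001).

[4] C. K. Thomas and A. A. Middleton, Phys. Rev. E **80**, 046708 (2009), arXiv:0906.5519.

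[5] D. B. Wilson, in *Proc. 8th ACM-SIAM Symposium on Discrete Algorithms* (1997), p. 258.

[6] V. Likhosherstov, Y. Maximov and M. Chertkov, arXiv:1910.11142; J. Liu, T. Chen, T. Che, L. Wang, Y. Deng and P. Zhang, arXiv:2608.24382.

[7] M. Mucha and P. Sankowski, Algorithmica **45**, 3 (2006).

[8] OpenAI, *An Upper Bound of 9/4 for the Matrix Multiplication Exponent*, preprint (2026). For arbitrary fields see A. Amanov, M. van den Berg and J. Zuiddam, arXiv:2610.30054.

[9] R. Curticapean and J. Wang, arXiv:2606.03975.

[10] G. Lotti and F. Romani, Theor. Comput. Sci. **23**, 171 (1983). For recent bounds on $\omega(a)$ see P. Uznański, arXiv:2610.10494.

[11] J. Poulson, Phil. Trans. R. Soc. A **378**, 20190059 (2020); A. Edelman, S. Jeong and S. Schaub, arXiv:2605.01202.

[12] C. Lanczos, J. Res. Natl. Bur. Stand. **45**, 255 (1950); D. H. Wiedemann, IEEE Trans. Inf. Theory **32**, 54 (1986).

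[13] W. Eberly, M. Giesbrecht, P. Giorgi, A. Storjohann and G. Villard, arXiv:cs/0701188; S. Casacuberta and R. Kyng, arXiv:2106.09830.

[14] D. Bini, M. Capovani, F. Romani and G. Lotti, Inf. Process. Lett. **8**, 234 (1979).

[15] P. W. Kasteleyn, J. Math. Phys. **4**, 287 (1963); B. M. McCoy and T. T. Wu, *The Two-Dimensional Ising Model* (Harvard University Press, 1973).

[16] J. R. Bunch and J. E. Hopcroft, Math. Comp. **28**, 231 (1974).
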